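\documentclass[prd,twocolumn,amsmath,amssymb,nofootinbib]{revtex4}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Be}{\mathcal{B}_\eta}
\newcommand{\gR}{\gamma_R}
\newcommand{\gI}{\gamma_I}

\begin{document}
\title{\boldmath Background-independent lower bound on the $D\bar D$ bound state signal in the $B^-\to K^-\eta\eta_c$ decay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $D\bar D$ bound state $X(3700)$ has been predicted to give a peak in the $\eta\eta_c$ spectrum of $B^-\to K^-\eta\eta_c$, in models where the interfering background is neglected or set to a few trial values. We treat all production amplitudes and coherent backgrounds at once, assuming that they and the inelastic couplings are constant across the threshold region. The peak can be cancelled exactly, but the signal cannot. In the scattering-length approximation, the smallest peak-to-valley variation of the $\eta\eta_c$ spectrum over all backgrounds equals the $\eta\eta_c$ branching fraction of the state times the height of the isoscalar $S$-wave $D\bar D$ spectrum. A virtual state with the same $D\bar D$ spectrum can give less. We extend the bound to an arbitrary effective-range function and to the physical $D^0\bar D^0$ and $D^+D^-$ thresholds. For the pole at $(3722-18i)$~MeV, the variation between $3669$ and $3756$~MeV is at least $0.85$ times the branching fraction times the $D\bar D$ spectrum at $3756$~MeV. The bound is normalized by measurable rates, so that a null result at Belle~II or LHCb would also constrain the state.
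\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Many of the charmonium-like states found after the $X(3872)$~\cite{Belle03} lie close to a two-hadron threshold and are candidates for hadronic molecules~\cite{GuoRMP}. At the lowest open-charm threshold, $D\bar D$, no such state has been established.

An isoscalar $0^{++}$ bound state, the $X(3700)$, was predicted in Ref.~\cite{Gam07}, and its pole was later placed at $(3722-18i)$~MeV~\cite{Gam09}. Lattice calculations disagree: Ref.~\cite{Prelovsek} finds a shallow bound state, while Ref.~\cite{Wilson} finds only a weak interaction. A recent analysis of the $D^+D^-$ spectra in $B$ and $\Lambda_b$ decays concludes that more precise threshold data are needed~\cite{Ren}.

The $\eta\eta_c$ channel is open at the predicted mass and gives access to the region below threshold. Belle has set the limit $\mathcal B(B^\pm\to K^\pm\eta\eta_c)<2.2\times10^{-4}$~\cite{Belle15}. The branching fraction of $B\to KX(3700)$ has been estimated as $(0.9$--$6.7)\times10^{-4}$ from triangle diagrams~\cite{Xie} and as $1.6\times10^{-6}$--$4.1\times10^{-4}$ from Bethe--Salpeter wave functions~\cite{WangBS}. Li, Liu, Wang and Wei~\cite{Li} calculated the line shape, in arbitrary units, together with the $K_0^*(1430)$ background. They found a clear peak near $3720$~MeV for each of the background strengths and phases that they tried.

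These results do not say what must be seen if the state exists. Interference can turn a peak into a dip~\cite{Fano,DGZ}, and it can reduce a resonance to a phase that drops out of the mass spectrum, as in Schmid's theorem~\cite{Schmid}. Dong, Guo and Zou~\cite{DGZ} showed that an attractive $S$-wave threshold gives a peak or a dip according to which channel drives the production. The known relations between the yield of a bound state and the continuum above it~\cite{FW,BK,Dai} concern the pole term alone. To our knowledge, no lower bound on the observable structure is available for a general coherent background.

In this paper we derive such a bound. Let $V$ be the difference between the largest and smallest values of the $\eta\eta_c$ spectrum in the threshold region, $W_D$ the isoscalar $S$-wave $D\bar D$ spectrum in the same $B$ decay, and $\Be$ the $\eta\eta_c$ share of the $D\bar D$ inelasticity. In its simplest form our result is
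\begin{equation}
\min_{\rm backgrounds}V=\Be\,\max W_D .
\label{eq:main}
\end{equation}
It replaces the scan of Ref.~\cite{Li} by a statement about all backgrounds, and the arbitrary normalization by a measurable one. The idea goes back to the threshold relations of Baz'~\cite{Baz} and Gailitis~\cite{Gailitis}. For an attractive Coulomb force, Gailitis related the cross sections above a threshold to an average over the infinite series of resonances below it. We show that a single bound state already provides an average with positive weights, and that this positivity gives a sharp inequality.

The paper is organized as follows. Section~\ref{sec:form} sets up the amplitudes. Section~\ref{sec:res} contains the bounds, their numerical values and their limitations, and Sec.~\ref{sec:con} concludes. The longer algebra is in Appendix~\ref{app}.

\section{Formalism}
\label{sec:form}

Let $M$ be the mass of the system recoiling against the kaon, $m=1867.25$~MeV the average $D$ mass, and $E=M-2m$. We first take a single $D\bar D$ threshold, with $k=\sqrt{mE}$, and restore the splitting at the end of this section.

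We collect the isoscalar $S$-wave decay amplitudes in a vector $F=(F_D,F_{\rm in})$. Here $F_{\rm in}$ contains any number of open inelastic channels, one of which is $\eta\eta_c$. Smooth kinematic factors are absorbed, so that the spectra $d\Gamma/dM$ are $W_\eta=|F_\eta|^2$ and $W_D=k|F_D|^2\theta(E)$. Unitarity gives the standard representation~\cite{Aitchison}
\begin{equation}
\begin{pmatrix}A-ik&h^T\\ h&L-i\end{pmatrix}
\begin{pmatrix}F_D\\F_{\rm in}\end{pmatrix}
=\begin{pmatrix}\Pi_D\\ \Pi_{\rm in}\end{pmatrix},
\label{eq:unit}
\end{equation}
where $A$, $h$ and the symmetric matrix $L$ are real. The production vector $\Pi$ has no branch point at threshold. We allow it to be complex, since it includes rescattering with the kaon.

The lower rows give $F_{\rm in}=b_{\rm in}+c_{\rm in}F_D$, with $b_{\rm in}=(L-i)^{-1}\Pi_{\rm in}$ and $c_{\rm in}=-(L-i)^{-1}h$. Because $(L-i)^{-1}=(L+i)(L^2+1)^{-1}$,
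\begin{equation}
\im(h^Tc_{\rm in})=-\sum_a|c_a|^2\equiv-\gI .
\end{equation}
Let $b$ and $c$ be the $\eta\eta_c$ components of $b_{\rm in}$ and $c_{\rm in}$, and put $P=\Pi_D-h^Tb_{\rm in}$. Substitution in the first row gives
\begin{equation}
F_D=Pf,\qquad F_\eta=b+cPf,\qquad f=\frac1{\zeta-i\gI}.
\label{eq:amp}
\end{equation}
Here $f$ is the elastic $D\bar D$ amplitude and $\zeta=A+\re(h^Tc_{\rm in})-ik$. We write $\zeta=x-iy$, so that $y=0$ below threshold, $y>0$ above it, and $W_D=y|Pf|^2$. A bound state is a zero of $\zeta$ below threshold. The ratio
\begin{equation}
\Be=\frac{|c|^2}{\gI}=\frac{\sigma(D\bar D\to\eta\eta_c)}{\sigma_{\rm inel}(D\bar D)}
\end{equation}
is the branching fraction of $X(3700)\to\eta\eta_c$ when the state is narrow.

Equation~(\ref{eq:amp}) is not restricted to a contact force. Suppose that the open-charm sector has an arbitrary Hamiltonian $H_0$, and that it is produced and absorbed through a single state $|v\rangle$. Its wave function is then $(E-H_0+i0)^{-1}|v\rangle F_D/g$, with $g=\langle v|(E-H_0+i0)^{-1}|v\rangle$, and its outgoing flux is proportional to $\im(1/g)|F_D|^2$. The same equations follow, with $\zeta=\text{const}-1/g$ and with $W_D$ summed over the open-charm channels.

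Our dynamical assumption is the following.

\medskip\noindent\textbf{(H)} \emph{The quantities $b$, $c$, $P$ and $\gI$ are constant in the mass window considered, and $cP\neq0$.}

\medskip\noindent
Their values are otherwise arbitrary, and the energy dependence of $\zeta$ is left free. Constant couplings and sources are the usual leading approximation near a threshold~\cite{DGZ}, and we discuss the corrections in Sec.~\ref{sec:res}. The model of Ref.~\cite{Li} has the form of Eq.~(\ref{eq:amp}) in the isospin limit. Its $K_0^*(1430)$ term adds to $b$, and the free strength and phase of that term allow $b$ to be any complex number.

From Eq.~(\ref{eq:amp}) we have $\im f=(\gI+y)|f|^2$, and hence $|cPf|^2+\Be W_D=\Be|P|^2\im f$. It follows that
\begin{gather}
W_\eta(E)+\Be W_D(E)=|b|^2+\im[\alpha f(E)],\label{eq:master}\\
\alpha=\Be|P|^2+2i\,b^*cP .
\end{gather}
As $b$ runs over the complex plane, so does $\alpha$. Higher partial waves and incoherent backgrounds add to the mass spectrum without interference, and we include them in the constant term.

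The right side of Eq.~(\ref{eq:master}) is an affine function of the point $f$ in the Argand plane. Below threshold this point moves on a circle,
\begin{equation}
f=\frac{i}{2\gI}\left[1+e^{-2i\arctan(x/\gI)}\right],
\label{eq:circle}
\end{equation}
and above threshold it lies inside the circle. For a bound state, choose three energies $E_1$, $E_2$, $E_3$ at or below threshold where $\zeta$ takes the values $x_1<0$, $x_2=0$ and $x_3>0$. For $E$ above threshold, define real weights by
\begin{equation}
\sum_i\lambda_i=1,\qquad \sum_i\lambda_if(E_i)=f(E).
\label{eq:bary}
\end{equation}
With $\mathcal D=x^2+(y+\gI)^2$, the solution found in Appendix~\ref{app} is
\begin{align}
\lambda_1&=\frac{x_1^2+\gI^2}{\mathcal D}\,\frac{x(x-x_3)+y(y+\gI)}{x_1(x_1-x_3)},\nonumber\\
\lambda_3&=\frac{x_3^2+\gI^2}{\mathcal D}\,\frac{x(x-x_1)+y(y+\gI)}{x_3(x_3-x_1)},\label{eq:weights}\\
\lambda_2&=\frac{\gI^2}{\mathcal D}\left[\frac y{\gI}-\frac{(x-x_1)(x-x_3)+y(y+\gI)}{|x_1|x_3}\right].\nonumber
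\end{align}
The weights do not depend on the production process. Both $\lambda_1$ and $\lambda_3$ are positive when $x\le x_1$.

The two physical thresholds differ by $\Delta=9.64$~MeV, which is comparable to the binding energy. To include the splitting we use the scattering-length approximation for $I=0$ and neglect the $I=1$ interaction, as in the one-pole amplitude of Ref.~\cite{ZG}. We also use a common reduced mass and neglect the Coulomb force. Let $k_n$ and $k_c$ be the $D^0\bar D^0$ and $D^+D^-$ momenta. With the uniformizing variable~\cite{Kato} $z=-i(k_n+k_c)/2$ and $d=m\Delta/4=(67~\text{MeV})^2$,
\begin{equation}
-ik_{n,c}=z\mp\frac dz,\qquad mE=-z^2-\frac{d^2}{z^2}.
\label{eq:z}
\end{equation}
Below both thresholds $z\ge\sqrt d$ is real. Above both, $z=-ik$ with $k\equiv(k_n+k_c)/2\ge\sqrt d$.

In terms of the isospin amplitudes $u_{0,1}=(F_n\pm F_c)/\sqrt2$, the isoscalar equation is
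\begin{equation}
(z-\gamma)u_0-\frac dz\,u_1=P,\qquad\gamma=\gR+i\gI ,
\end{equation}
and $u_1$ is a constant. Since $b\to c\bar cs$ conserves isospin, $b$ and $P$ are the same in $B^-$ and $\bar B^0$ decays, while $u_1=\pm P_1$ changes sign. Thus
\begin{equation}
u_0=\Big(P\pm\frac dzP_1\Big)f,\quad F_\eta=b+cu_0,\quad f=\frac1{z-\gamma}.
\label{eq:split}
\end{equation}
The isovector source $P_1$ is arbitrary, and the pole is at $z=\gamma$.

Above both thresholds we define $W_D=k|u_0|^2$, which can be measured. The isospin Clebsch--Gordan coefficients give the charged $D\bar D$ pair the squared amplitude $2|P_1|^2$. Let $w$ denote an $S$-wave spectrum divided by the momentum of the $D\bar D$ pair. Then, for $B^-$ decay,
\begin{align}
W_D=k\big[&w(K^-D^0\bar D^0)+w(K^-D^+D^-)\nonumber\\
&-\tfrac12w(\bar K^0D^0D^-)\big],
\label{eq:WD}
\end{align}
and the isospin-reflected formula holds for $\bar B^0$.

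We denote the average over $B^-$ and $\bar B^0$ by a bar. Terms linear in $P_1$ cancel in this average. Below both thresholds, where $\bar W_D=0$, and above both, Eq.~(\ref{eq:master}) becomes
\begin{equation}
\bar W_\eta+\Be\bar W_D=|b|^2+\im(\alpha f)+\Be|P_1|^2d^2\,\frac{\im f}{|z|^2}.
\label{eq:master2}
\end{equation}

\section{Results and Discussion}
\label{sec:res}

We begin with a single threshold. Without background, the peak has height $H=|cP|^2/\gI^2$. For the background
\begin{equation}
b=-\frac{i\,cP}{2\gI}
\label{eq:dark}
\end{equation}
we have $\alpha=0$, and Eq.~(\ref{eq:master}) gives
\begin{equation}
W_\eta=H/4-\Be W_D .
\label{eq:flat}
\end{equation}
The spectrum is then exactly flat below threshold. The peak found in Ref.~\cite{Li} is therefore a property of the parameter values sampled there, and it does not persist over the whole parameter space. Equation~(\ref{eq:flat}) still has a dip above threshold, and the following result shows that no background can do better at hiding the state. Let $V=\max W_\eta-\min W_\eta$ in a window that contains $E_1$, $E_2$, $E_3$ and $E$.

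\medskip\noindent\textbf{Theorem 1.} \emph{Assume (H), and let $\Lambda=\sum_i\max(\lambda_i,0)$. For every background $b$,}
\begin{equation}
V\ge\Be W_D(E)/\Lambda .
\label{eq:bound}
\end{equation}
\emph{If all $\lambda_i\ge0$ at the energy where $W_D$ is largest in the window, then Eq.~(\ref{eq:main}) holds, and the minimum is attained at the background of Eq.~(\ref{eq:dark}).}

\medskip\noindent\emph{Proof.} For any function $\phi$, put $\mathcal L\phi=\sum_i\lambda_i\phi(E_i)-\phi(E)$. By Eq.~(\ref{eq:bary}), $\mathcal L$ annihilates the right side of Eq.~(\ref{eq:master}). Since $W_D(E_i)=0$,
\begin{equation}
\mathcal LW_\eta=\Be W_D(E).
\label{eq:id}
\end{equation}
The positive coefficients of $\mathcal L$ sum to $\Lambda$ and the negative ones to $-\Lambda$. Hence $\mathcal LW_\eta\le\Lambda V$, which is Eq.~(\ref{eq:bound}). If all $\lambda_i\ge0$, then $\Lambda=1$ and $V\ge\Be\max W_D$. Equation~(\ref{eq:flat}) gives equality. $\square$

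\medskip
The positivity condition is met by every bound state in the scattering-length approximation. There $\zeta=-ik-\gR$ with $\gR>0$, and
\begin{equation}
W_D=\frac{|P|^2k}{|\gamma|^2+2\gI k+k^2},\qquad
\max W_D=\frac{|P|^2}{2(|\gamma|+\gI)},
\label{eq:max}
\end{equation}
with the maximum at $k=|\gamma|$. Take $E_1=0$ and $E_3=-Q^2/m$ with $Q>\gR$, so that $x=x_1=-\gR$, $x_3=Q-\gR$ and $y=k$. Then $\lambda_1$ and $\lambda_3$ are positive, and $\lambda_2\ge0$ is equivalent to $\gI k\le\gR Q-|\gamma|^2$. Equation~(\ref{eq:main}) therefore holds in any window that contains
\begin{equation}
-\frac{|\gamma|^2}m\left(\frac{|\gamma|+\gI}{\gR}\right)^2\le E\le\frac{|\gamma|^2}m .
\end{equation}

Binding is essential here. The spectrum in Eq.~(\ref{eq:max}) is unchanged under $\gR\to-\gR$, which turns the bound state into a virtual state. For $\gR<0$, Appendix~\ref{app} constructs a background for which, over all energies,
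\begin{equation}
\frac{V}{\Be\max W_D}=\frac{\gI}{|\gamma|}\,\frac{|\gamma|+\gI}{|\gamma|+\gI+|\gR|}<1 .
\label{eq:virt}
\end{equation}
This ratio is $0.29$ for $\gamma=(-179+95i)$~MeV, the mirror image of the pole of Ref.~\cite{Gam09}, and it tends to zero with the inelasticity.

We now turn to the physical thresholds. Choose the three lower points at $z_1=\sqrt d$, $z_2=\gR$ and $z_3$, with $z_1<z_2<z_3$. The weights are given by Eq.~(\ref{eq:weights}) with $x_i=z_i-\gR$, $x=-\gR$ and $y=k$. Let $\bar V$ be the variation of $\bar W_\eta$.

\medskip\noindent\textbf{Theorem 2.} \emph{For the amplitudes of Eq.~(\ref{eq:split}), let $E$ lie above both thresholds, with $k\ge\gR-\gI$. For all complex constants $b$, $P$ and $P_1$,}
\begin{equation}
\bar V\ge\Be\bar W_D(E)/\Lambda .
\label{eq:bound2}
\end{equation}

\noindent\emph{Proof.} Applying $\mathcal L$ to Eq.~(\ref{eq:master2}) gives
\begin{gather}
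\mathcal L\bar W_\eta=\Be\bar W_D(E)+\Be|P_1|^2d^2\,Y,\label{eq:id2}\\
Y=\sum_i\lambda_i\frac{\im f(E_i)}{z_i^2}-\frac{\im f(E)}{k^2}.
\end{gather}
Appendix~\ref{app} shows that $Y\ge0$. The rest of the argument is the same as for Theorem~1. $\square$

\begin{table}[t]
\caption{Weights and the constant of Eq.~(\ref{eq:bound2}) for $z_1=67$, $z_3=350$ and $k=200$~MeV, that is, for $M=3729.7$, $3668.8$ and $3756.2$~MeV. Poles and $\gamma$ are in MeV. The last row is an illustrative narrow state. The constants $1/\Lambda$ are rounded down.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lccccc}
Pole & $(\gR,\gI)$ & $\lambda_1$ & $\lambda_2$ & $\lambda_3$ & $1/\Lambda$\\ \hline
$3722-18i$~\cite{Gam09} & $(179,95)$ & 0.695 & $-0.167$ & 0.471 & 0.85\\
$3724.1-13.1i$~\cite{Ren} & $(159,79)$ & 0.610 & $-0.120$ & 0.509 & 0.89\\
$3722-i$ & $(150,6.5)$ & 0.425 & $0.017$ & 0.558 & 1
\end{tabular}
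\end{ruledtabular}
\end{table}

\medskip
Table~\ref{tab} follows by substituting the pole positions in Eqs.~(\ref{eq:z}) and~(\ref{eq:weights}). For the pole on which Ref.~\cite{Li} is based, the variation between $3669$ and $3756$~MeV obeys
\begin{equation}
\bar V\ge0.85\,\Be\,\bar W_D(3756~\text{MeV}).
\label{eq:number}
\end{equation}
The weak vertex, the color factor, and the strength and phase of the $K_0^*(1430)$ have all dropped out. Once Eq.~(\ref{eq:WD}) is measured, an upper limit on $\bar V$ gives an upper limit on $\Be$ that allows for interference.

A sloping background cannot absorb this structure. For the same pole and lower points, let $\mathcal L_k$ be the functional with its upper point at momentum $k$. At $k=110$ and $300$~MeV ($M=3742$ and $3783$~MeV) the weights are $(0.783,-0.152,0.369)$ and $(0.655,-0.204,0.549)$. Acting on the function $E$, the two functionals give $-32.7$ and $-84.0$~MeV. Hence $\mathcal L_{110}-0.390\,\mathcal L_{300}$ also annihilates straight lines. Its coefficients are
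\begin{equation}
(0.527,\ -0.072,\ 0.155,\ -1,\ 0.390),
\end{equation}
and the positive ones sum to $1.072$. The isovector term remains positive, because $Y=5.0\times10^{-7}$ and $5.6\times10^{-7}$~MeV$^{-3}$ at the two momenta.

In $\bar W_D=k|f|^2(|P|^2+|P_1|^2d^2/k^2)$, the bracket is nonincreasing in $k$. The factor $k|f|^2$ equals $1.485$, $1.680$ and $1.595$~GeV$^{-1}$ at $k=110$, $200$ and $300$~MeV. Therefore $\bar W_D(110)-0.390\,\bar W_D(300)\ge0.51\,\bar W_D(200)$, where the arguments are momenta. After subtraction of \emph{any} straight line, the variation between $3669$ and $3783$~MeV still satisfies
\begin{equation}
\bar V\ge0.47\,\Be\,\bar W_D(3756~\text{MeV}).
\label{eq:slope}
\end{equation}

Theorem~1 also turns a predicted yield, such as those of Refs.~\cite{Xie,WangBS}, into a guaranteed signal. Take a single threshold and a narrow state of binding energy $E_B=\kappa^2/m$. With an effective-range term and $z=-ik$,
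\begin{equation}
\zeta=(z-\kappa)[1+\rho(z+\kappa)],\qquad \xi=\frac1{1+2\rho\kappa},
\end{equation}
where $\rho\ge0$ and $\xi$ is Weinberg's compositeness~\cite{Weinberg}. As $\gI\to0$, the pole term $|cPf|^2$ integrates to
\begin{equation}
\Gamma_X=\frac{\pi\Be|P|^2}{|d\zeta/dE|}=\frac{2\pi\kappa\xi}{m}\,\Be|P|^2 ,
\end{equation}
which is the width of $B\to KX\to K\eta\eta_c$. At $k=\kappa$ one finds $|\zeta|^2=\kappa^2(1+\xi^2)/\xi^2$. With $E_1=0$ we also have $x\le x_1$, and $\lambda_2>0$ for small $\gI$, so that $\Lambda=1$. In the narrow limit Eq.~(\ref{eq:bound}) thus becomes
\begin{equation}
V\ge\frac{\Gamma_X}{2\pi E_B}\,\frac{\xi}{1+\xi^2}.
\label{eq:comp}
\end{equation}
For a pure molecule with $E_B=12$~MeV, a product branching fraction of $10^{-4}$ guarantees a variation of $6.6\times10^{-7}$~MeV$^{-1}$ in $d\mathcal B/dM$. The bound vanishes for an elementary state, $\xi\to0$, which the background of Eq.~(\ref{eq:dark}) can hide completely.

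The angular distribution gives a second guarantee, which uses only the region below threshold. Write the full amplitude as $\mathcal A=F_\eta+\sqrt3\,b_1\cos\theta+\cdots$, where $\theta$ is the $\eta\eta_c$ helicity angle and the higher waves are constant. Then
\begin{equation}
\frac{\sqrt3}2\int d\cos\theta\,\cos\theta\,|\mathcal A|^2=2\re(b_1^*cPf)+\text{const}.
\label{eq:moment}
\end{equation}
If $|x_1|x_3\ge\gI^2$, as in all rows of Table~\ref{tab}, Eq.~(\ref{eq:circle}) shows that $f$ covers at least a half circle. For any direction, a half circle contains one of the two extreme points along that direction and one of the two points at right angles to it. Its projection is therefore at least as long as the radius, $1/(2\gI)$. For every $b$, the moment in Eq.~(\ref{eq:moment}) consequently varies by at least
\begin{equation}
|b_1|\,|cP|/\gI=|b_1|\sqrt H .
\end{equation}
The same bound holds for the $B^-$ and $\bar B^0$ average with split thresholds, since the moment is linear in $P_1$.

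The $K_0^*(1430)$ supplies the required $P$ wave. At $M=3720$~MeV, $M_{K\eta}^2=(3.15+1.58\cos\theta)$~GeV$^2$. For a mass of $1425$~MeV and a width of $270$~MeV, its amplitude is proportional to $1/(\cos\theta-\eta_0)$, with $\eta_0=-0.71-0.24i$. The $S$- and $P$-wave projections are $I=\frac12\ln[(\eta_0-1)/(\eta_0+1)]$ and $\sqrt3(1+\eta_0I)$, and the ratio of the second modulus to the first is $0.83$. A $K_0^*(1430)$ background that cancels the peak in the mass spectrum thus exposes the state in the angular moment.

Finally, we state the limits of these results. They are proved under (H), which excludes a triangle singularity or another narrow scalar state inside the window. Equation~(\ref{eq:slope}) allows a linear drift of the constant term in Eq.~(\ref{eq:master2}), but it does not allow a drift of $\alpha$.

The effect of a drift $\alpha'E$ can be estimated for a single threshold in the scattering-length approximation. There $mEf=-z-\gamma-\gamma^2f$, so that Eq.~(\ref{eq:id}) acquires the term $-\im(\alpha'\mathcal Lz)/m$. For the first pole of Table~\ref{tab}, with $z_1=0$, one has $|\mathcal Lz|=230$~MeV. The relative correction is then at most $73~\text{MeV}\times|\alpha'|/(\Be|P|^2)$. Near the background of Eq.~(\ref{eq:dark}), this amounts to $15\%$ if each of the two terms of $\alpha$ changes by $5\%$ over $50$~MeV.

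An isovector scattering length $a_1$ would shift $1/f$ by roughly $|a_1|d$ or less. This is $7$~MeV for $|a_1|=0.3$~fm, compared with $|\gamma|\approx200$~MeV. Both figures are estimates and are not part of the theorems.

We have not predicted a branching fraction. The right side of Eq.~(\ref{eq:number}) needs the $S$ wave to be separated from the $\psi(3770)$ in the modes of Eq.~(\ref{eq:WD}), and the data constrain only its product with $\Be$. A state that rarely decays to $\eta\eta_c$ can still escape this search. The weights must also be adapted to the experimental resolution, which is possible because Eq.~(\ref{eq:master2}) is linear in the spectra.

\section{Conclusions}
\label{sec:con}

We have determined how much of the $X(3700)$ signal in $B^-\to K^-\eta\eta_c$ survives an arbitrary coherent background that is constant across the threshold region. The peak near $3720$~MeV need not survive. For a bound state in the scattering-length approximation, however, the $\eta\eta_c$ spectrum must vary by at least $\Be$ times the height of the isoscalar $S$-wave $D\bar D$ spectrum. This bound is attained, and it fails for a virtual state.

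With the physical thresholds and an arbitrary isovector source, the corresponding constant is $0.85$ or more for the poles considered. For the pole at $(3722-18i)$~MeV it is $0.47$ after a linear background is removed. If the peak is cancelled, the state remains visible in the first angular moment through its interference with the $K_0^*(1430)$.

A search at Belle~II or LHCb should therefore allow for interference, include the region just above the $D\bar D$ thresholds, and be combined with the threshold spectra of $B\to KD\bar D$. Such a measurement would either reveal the structure or bound the $\eta\eta_c$ branching fraction of the state without a model of the weak decay.

\appendix
\section{Detailed derivations}
\label{app}

\emph{The weights.} Put $\nu_i=\lambda_i\mathcal D/(x_i^2+\gI^2)$. We have $f(E_i)=(x_i+i\gI)/(x_i^2+\gI^2)$ and $f(E)=[x+i(y+\gI)]/\mathcal D$. The imaginary and real parts of the second condition in Eq.~(\ref{eq:bary}) read
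\begin{equation}
\sum_i\nu_i=1+\frac y{\gI},\qquad\sum_i\nu_ix_i=x .
\label{eq:mom01}
\end{equation}
The first condition is $\sum_i\nu_i(x_i^2+\gI^2)=\mathcal D$, that is,
\begin{equation}
\sum_i\nu_ix_i^2=x^2+y(y+\gI).
\end{equation}
Since $x_2=0$, the last two equations determine $\nu_1$ and $\nu_3$. The sum $\sum_i\nu_i(x_i-x_1)(x_i-x_3)=\nu_2x_1x_3$ then determines $\nu_2$. This gives Eq.~(\ref{eq:weights}).

\emph{The sign of $Y$.} Define
\begin{equation}
p_i=\lambda_i\frac{\im f(E_i)}{\im f(E)}=\frac{\gI\nu_i}{\gI+k}.
\end{equation}
Equation~(\ref{eq:mom01}), with $x_i=z_i-\gR$ and $x=-\gR$, gives
\begin{equation}
\sum_ip_i=1,\qquad z_*\equiv\sum_ip_iz_i=\frac{\gR k}{\gI+k}.
\end{equation}
Thus $0<z_*<z_3$, and $z_*\le k$ because $k\ge\gR-\gI$. Also $p_1,p_3>0$, since $x<x_1$. We must show that $\sum_ip_i/z_i^2\ge1/k^2$.

If $p_2\ge0$, Jensen's inequality gives $\sum_ip_i/z_i^2\ge1/z_*^2\ge1/k^2$.

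If $p_2<0$, let $\ell(z)$ be the straight line that agrees with $1/z^2$ at $z_1$ and $z_3$. By convexity $1/z_2^2\le\ell(z_2)$, and so $\sum_ip_i/z_i^2\ge\ell(z_*)$. For $z_*\ge z_1$, we have $\ell(z_*)\ge1/z_*^2\ge1/k^2$. For $z_*<z_1$, we have $\ell(z_*)\ge1/z_1^2\ge1/k^2$, because $\ell$ decreases and $k\ge\sqrt d=z_1$. Hence $Y\ge0$ in all cases.

\emph{The virtual state.} Let $f=1/(z-\gamma)$ with $\gR<0$. Here $z=q\ge0$ below threshold and $z=-ik$ above it. Choose $b$ such that $\alpha=-a\gamma$, with $a$ real. Since $\im(\gamma f)=|f|^2\im(\gamma z^*)$, Eq.~(\ref{eq:master}) gives
\begin{equation}
W_\eta-|b|^2=
\begin{cases}
-a\gI\,q|f|^2,&E<0,\\
-(\Be|P|^2-a|\gR|)\,k|f|^2,&E>0 .
\end{cases}
\end{equation}
The maxima of $q|f|^2$ and $k|f|^2$ are $1/[2(|\gamma|+|\gR|)]$ and $1/[2(|\gamma|+\gI)]$. The two branches are dips of equal depth when
\begin{equation}
a=\frac{\Be|P|^2\,(|\gamma|+|\gR|)}{|\gamma|\,(|\gamma|+\gI+|\gR|)} .
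\end{equation}
Then $V=a\gI/[2(|\gamma|+|\gR|)]$, and Eq.~(\ref{eq:max}) gives Eq.~(\ref{eq:virt}).

\end{document}
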